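\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{Stress Hessians and generic global rigidity for frameworks in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

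\begin{abstract}
A framework in a normed space is globally rigid if its edge lengths determine it up to isometry.
In Euclidean space, a theorem of Gortler, Healy and Thurston says that either all generic frameworks of a graph are globally rigid or none are.
We prove the same for $\ell_p^d$, for every dimension $d$ and every even $p\geq 4$, by characterising generic global rigidity through the rank of the Hessian of a stress energy.
This settles a conjecture of Sugiyama and Tanigawa, who proved the planar case.
We also prove that global rigidity is a generic property in every analytic normed plane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ be a finite-dimensional real normed space and let $G=(V,E)$ be a finite simple graph with $n\geq 3$ vertices.
A \defn{placement} is a point $q\in X^V$, and the pair $(G,q)$ is a \defn{framework}.
Its edge lengths are recorded by the \defn{rigidity map} $f_G(q)=(\|q_v-q_w\|)_{vw\in E}$.
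Two placements are \defn{equivalent} if they have the same image under $f_G$, and \defn{congruent} if they differ by an isometry of $X$.
We call $q$ \defn{globally rigid} if every placement equivalent to it is congruent to it.
When $X=\R^d$, a placement is \defn{generic} if its coordinates are algebraically independent over $\Q$.

In Euclidean space, Connelly \cite{Con} proved that a generic framework is globally rigid if it has a stress matrix of the largest possible rank, and Gortler, Healy and Thurston \cite{GHT} proved the converse.
Global rigidity is therefore a \defn{generic property}: for each graph it holds at almost all placements or at almost none.
This is what allows it to be studied as a property of graphs.
It is not a formality, and the corresponding statement for inner product measurements is false \cite{JJT}.

Rigidity theory for other norms begins with Kitson and Power \cite{KP}, and global rigidity was taken up by Dewar and Nixon \cite{DN}.
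Whether it is a generic property has been studied in two settings, the $\ell_p$ spaces and the analytic normed planes.

\subsection{Stresses as a certificate in $\ell_p$ spaces}

Let $\ell_p^d$ be $\R^d$ with the $\ell_p$ norm, where $1<p<\infty$ and $p\neq2$.
Orient the edges of $G$, and write $x_e=x_v-x_w$ for a function $x$ on $V$ and an edge $e=vw$.
A placement in $\ell_p^d$ is a list $q=(q^1,\ldots,q^d)$ of coordinate functions $q^i\in\R^V$.
A vector $\omega\in\R^E$ is a \defn{stress} of $q$ if every $q^i$ is a critical point of the \defn{stress energy}
\[
F_\omega(x):=\sum_{e\in E}\omega_e|x_e|^p .
\]
If no $x_e$ is zero, the Hessian of $F_\omega$ at $x$ is $p(p-1)$ times the weighted Laplacian
\[
L_\omega(x)(u,u'):=\sum_{e\in E}\omega_e|x_e|^{p-2}u_eu'_e .
\]
For a stress $\omega$, the kernel of $L_\omega(q^i)$ contains $q^i$ and the constants, so its rank is at most $n-2$.

\begin{conjecture}[Sugiyama and Tanigawa {\cite[Conjecture 2.9]{ST}}]\label{conj:ST}
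Let $p\geq4$ be even and let $d\geq1$.
A generic placement $q$ in $\ell_p^d$ is globally rigid if and only if it has a stress $\omega$ with $\rank L_\omega(q^i)=n-2$ for some $i$.
\end{conjecture}

Building on \cite{CMNT}, Sugiyama and Tanigawa proved that the condition is sufficient in every dimension.
They proved that it is necessary for $d=2$, using a recursive construction of graphs from \cite{DHN}.
We shall prove necessity in every dimension without any combinatorial input.

In work of Dewar \cite{D22}, the Hessian of the stress energy also replaces the stress matrix in a normed space.
The sum of the forms $L_\omega(q^i)$ is the form with which he tests prestress stability in $\ell_p^d$.
He uses its positivity to rule out nearby equivalent placements; we use its degeneracy to produce distant ones.

The last step is a count modulo 2, as in \cite{GHT}.
There, the placements with a given stress form a linear space.
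For $p>2$ they form a real algebraic set, which may be singular and may have components of different dimensions.
We keep only the components through the coordinates of $q$, and use the same set in every coordinate.
The resulting set is invariant under signed permutations, and the $p$th powers of the edge lengths map it into a linear space of its own dimension.
These two properties suffice for the count.

\subsection{Analytic normed planes}

A normed space is \defn{analytic} if it is non-Euclidean and its norm is real analytic away from the origin.
Dewar, Hewetson and Nixon \cite{DHN} determined which graphs have a non-empty open set of globally rigid placements in an analytic normed plane.
Their theorem does not say whether almost all placements of such a graph are globally rigid.
To our knowledge this was known only for $\ell_p^2$ with $p$ even \cite{ST}.
We prove it for every analytic normed plane.
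Here we use the point where the norm is not smooth, together with the behaviour of the norm at infinity.

\subsection{Summary of results}

For even $p\geq4$ and every $d$, Theorem \ref{t:main} gives the following equivalences in $\ell_p^d$, and hence Conjecture \ref{conj:ST}:
\[
\begin{array}{c}\text{some generic placement}\\ \text{is globally rigid}\end{array}
\Longleftrightarrow
\begin{array}{c}\text{the rank}\\ \text{condition holds}\end{array}
\Longleftrightarrow
\begin{array}{c}\text{every generic placement}\\ \text{is globally rigid.}\end{array}
\]
Section \ref{sec:tame} collects the tools from real geometry.
Section \ref{sec:hess} studies the Hessian, and includes a short proof of sufficiency that is valid for odd and non-integer $p$ as well (Proposition \ref{p:suff}).
Section \ref{sec:even} proves the conjecture.
Section \ref{sec:an} treats analytic normed planes (Theorem \ref{t:plane}) and gives a sufficient condition for analytic norms in higher dimensions (Theorem \ref{t:vertex}).
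Section \ref{sec:end} describes what remains open.

\section{Tools from real geometry}\label{sec:tame}

Every space $X$ below is either an $\ell_p$ space as above, or an analytic normed space with finitely many linear isometries.
Its isometries are affine, by the Mazur--Ulam theorem.
We work modulo translations, in $\cP:=X^V/X$.
A congruence class is then an orbit of a finite linear group.
A placement with non-zero edge lengths is \defn{infinitesimally rigid} if $df_G(q)$ is injective on $\cP$, and a graph is \defn{rigid} if it has such a placement.

\subsection{Definable sets}

By \defn{definable} we mean definable in the o-minimal structure $\R_{\mathrm{an},\exp}$.
The $\ell_p$ norms are definable.
So are analytic norms, since they are homogeneous and analytic near a compact sphere.
We use the standard properties of dimension, definable choice \cite{vdD}, and analytic cell decomposition \cite{vdDM}.
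In particular, a definable set differs from its interior by a null set.

\begin{lemma}\label{l:partner}
Let $U_0\subset\cP$ be an open set of infinitesimally rigid placements.
Either almost every placement in $U_0$ is globally rigid, or there are a non-empty connected open set $U\subset U_0$ and an analytic diffeomorphism $\psi$ from $U$ onto an open subset of $\cP$ such that, for every $q\in U$, the placement $\psi(q)$ is equivalent but not congruent to $q$.
\end{lemma}

\begin{proof}
The placements that are not globally rigid form a definable set.
If the first alternative fails, its interior meets $U_0$.
Definable choice assigns to each point $q$ of this set an equivalent, non-congruent placement $\psi(q)$, and $\psi$ is analytic on some ball in $U_0$.
There we have $df_G(\psi(q))\,d\psi(q)=df_G(q)$.
The right-hand side is injective, so $d\psi(q)$ is invertible.
Now shrink the ball.
\end{proof}

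\subsection{A parity lemma}

The next lemma plays the role of the degree argument in \cite{GHT}.
To allow singularities we restrict to a curve, in the spirit of Hendrickson \cite{Hen}.
We use the classical fact that an even number of half-branches meet at each point of a real algebraic curve \cite[Section 9.5]{BCR}.

\begin{lemma}\label{l:parity}
Let $\Pi$ be a real vector space of dimension $s\geq2$, and let $A\subset\R^N$ be a real algebraic set of dimension at most $s$.
Let $\cG$ be a finite linear group preserving $A$, and let $\mu:A\to\Pi$ be a $\cG$-invariant polynomial map.
Suppose that:
\begin{enumerate}[(i)]
\item the points of $A$ with non-trivial stabiliser form a set of dimension at most $s-2$;
\item for some non-zero linear functional $h$ on $\Pi$, all sublevel sets of $h\circ\mu$ are compact.
\end{enumerate}
Then the set of $z\in\Pi$ for which $\mu^{-1}(z)$ is a single $\cG$-orbit has empty interior.
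\end{lemma}

\begin{proof}
Choose coordinates $\Pi=\R^{s-1}\times\R$ in which $\mu=(\mu',H)$ with $H=h\circ\mu$.
Suppose that every fibre over a non-empty open box $O\times I$ is a single orbit.
The image under $\mu'$ of the set in (i) has dimension at most $s-2$.
So does the set of points over which $\mu'$ has a fibre of dimension at least $2$.
Choose $z'\in O$ outside both sets.
Then $C:=(\mu')^{-1}(z')$ is a real algebraic set of dimension $1$ on which $\cG$ acts freely.

There is a finite set $D\subset C$ such that $C\setminus D$ has finitely many components, each an open arc on which $H$ is constant or strictly monotone.
We may enlarge $D$ to make it $\cG$-invariant.
Choose $t\in I$ which is neither in $H(D)$ nor one of these constant values.
By (ii), the set $C_t:=\{y\in C:H(y)\leq t\}$ is compact.
It is therefore a finite topological graph, whose vertices are the points of $D\cap C_t$ and of $\mu^{-1}(z',t)$.
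Vertices of the first kind have even degree, because $C_t$ coincides with $C$ near them.
Vertices of the second kind have degree $1$.

The group acts freely on the vertices.
It also acts freely on the edges, since a homeomorphism of finite order of an open interval has a fixed point.
Divide the identity $\sum_v\deg v=2\,\#\{\text{edges}\}$ by $|\cG|$.
This shows that the number of orbits of vertices of odd degree is even.
But these vertices form the single orbit $\mu^{-1}(z',t)$, a contradiction.
\end{proof}

\section{The Hessian of the stress energy}\label{sec:hess}

In this section $X=\ell_p^d$, with $1<p<\infty$ and $p\neq2$.
Put $W:=\R^V/\R\mathbf 1$, so that $\dim W=n-1$ and $\cP=W^d$.
The linear isometries of $X$ are the signed permutations of the coordinates.
Define
\[
\nu:W\to\R^E,\quad \nu(x)=(|x_e|^p)_{e\in E},\qquad\qquad \mu:\cP\to\R^E,\quad \mu(q)=\sum_{i=1}^d\nu(q^i).
\]
Thus $\mu$ lists the $p$th powers of the edge lengths, $F_\omega=\omega\cdot\nu$, and the stresses of $q$ form the space $(\im d\mu(q))^\perp$.
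We shall often use Euler's identity $d\nu(x)x=p\,\nu(x)$.

Let $\cP^\circ$ be the set of placements with $q^i_e\neq0$ for all $i$ and $e$.
The map $\mu$ is analytic on $\cP^\circ$.
For $q\in\cP^\circ$ and a stress $\omega$ of $q$, let $K_\omega(q^i)\subset W$ be the kernel of $L_\omega(q^i)$.
It contains $q^i$, and it is one-dimensional exactly when $\rank L_\omega(q^i)=n-2$.
We say that $\omega$ has \defn{full rank} if this holds for every $i$.

\subsection{Integrating the kernel}

Let $\cS$ be the set of pairs $(q,\omega)$ with $q\in\cP^\circ$ and $\omega$ a stress of $q$, and put $\pi(q,\omega):=\omega$.

\begin{definition}
A pair $(q,\omega)\in\cS$ is \defn{regular} if $d\mu$ has constant rank near $q$, and each of the $d$ kernels has constant dimension on a neighbourhood of $(q,\omega)$ in $\cS$.
Near a regular pair $\cS$ is an analytic vector bundle, and we define $\Pi(q,\omega)\subset\R^E$ to be the orthogonal complement of $d\pi(T_{(q,\omega)}\cS)$.
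\end{definition}

The following lemma is a real, local form of the classical fact that contact loci of secant varieties are linear; compare \cite{CC,GHT}.

\begin{lemma}\label{l:contact}
Let $(q,\omega)$ be regular, and put $\Pi=\Pi(q,\omega)$.
\begin{enumerate}[(i)]
\item We have $\dim\Pi=\sum_i\dim K_\omega(q^i)-\dim\ker d\mu(q)$.
\item Let $\chi$ be a $C^1$ map from a neighbourhood of $q$ to $W$.
If $\chi(y)$ is a critical point of $F_{\omega'}$ for all $(y,\omega')\in\cS$ near $(q,\omega)$, then $\nu(\chi(q))\in\Pi$.
\item For a small open ball $B$ about $q$, the set $M:=\{y\in B:(y,\omega)\in\cS\}$ is a manifold with tangent spaces $T_yM=\bigoplus_iK_\omega(y^i)$.
Moreover, $\nu(y^i)\in\Pi$ for all $y\in M$ and all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $(q,\omega)$, the manifold $\cS$ has dimension
\[
\dim\cP+|E|-\rank d\mu(q)=|E|+\dim\ker d\mu(q).
\]
Differentiating the equations $dF_\omega(q^i)=0$ shows that every tangent vector $(u,\eta)$ satisfies
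\begin{equation}\label{eq:tangent}
dF_\eta(q^i)+p(p-1)L_\omega(q^i)(u^i,\cdot)=0\qquad(1\leq i\leq d).
\end{equation}
The tangent space projects onto all $u\in\cP$, and it contains every solution with $u=0$.
Hence it is the whole solution space of \eqref{eq:tangent}.
It follows that $\ker d\pi=\bigoplus_iK_\omega(q^i)\times\{0\}$, which gives (i).

For (ii), Euler's identity gives $\omega'\cdot\nu(\chi(y))=0$ on a neighbourhood of $(q,\omega)$ in $\cS$.
Differentiate along a tangent vector $(u,\eta)$.
The term involving $u$ vanishes because $\chi(q)$ is critical for $F_\omega$.
This leaves $\eta\cdot\nu(\chi(q))=0$.

For (iii), all pairs near $(q,\omega)$ are regular, and $\pi$ has constant rank on them.
By the constant rank theorem, $M$ is a manifold with the stated tangent spaces, and $\pi$ maps a neighbourhood of $(q,\omega)$ submersively onto a manifold $Z$.
Thus $\Pi(y,\omega)=(T_\omega Z)^\perp=\Pi$ for every $y\in M$.
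Apply (ii) at $(y,\omega)$, taking $\chi$ to be the $i$th coordinate projection.
\end{proof}

\subsection{Stresses of full rank}

For even $p$, the next result is due to Sugiyama and Tanigawa \cite{ST}.
As in \cite{Con}, the proof begins by showing that equivalent placements share their stresses.

\begin{proposition}\label{p:suff}
Let $U_0$ be the set of infinitesimally rigid placements in $\cP^\circ$ that have a stress of full rank.
Then $U_0$ is open, and almost every placement in $U_0$ is globally rigid.
\end{proposition}

\begin{proof}
Rank is lower semi-continuous, and the stress spaces form a vector bundle over the infinitesimally rigid placements.
Hence $U_0$ is open, and a placement in $U_0$ together with a stress of full rank is a regular pair.
We may assume that $U_0\neq\emptyset$.

We first check that $G$ is 2-connected.
It is connected because it is rigid.
Suppose it is the union of two subgraphs with non-empty edge sets $E_1,E_2$ and exactly one common vertex.
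For $u\in W$, let $\bar u\in W$ satisfy $\bar u_e=u_e$ on $E_1$ and $\bar u_e=0$ on $E_2$.
If $(q,\omega)\in\cS$ and $x=q^1$, then $L_\omega(x)(\bar x,u)=L_\omega(x)(x,\bar u)=0$ for all $u$.
So $K_\omega(x)$ contains the independent vectors $x$ and $\bar x$, contrary to $U_0\neq\emptyset$.

Suppose the proposition fails, and take $\psi=(\psi^1,\ldots,\psi^d)$ on $U$ from Lemma \ref{l:partner}.
Let $q\in U$, and let $\omega$ be a stress of $q$ of full rank.
Since $d\mu(q)$ is injective, the spaces $\im d\nu(q^i)$ have dimension $n-1$ and their sum is direct.
In particular the vectors $\nu(q^i)$ are independent.
By Lemma \ref{l:contact}(i) and (iii), they form a basis of $\Pi=\Pi(q,\omega)$.

As $\mu\circ\psi=\mu$ and $\psi$ is a diffeomorphism, each $y\in U$ has the same stresses as $\psi(y)$.
Lemma \ref{l:contact}(ii) therefore gives
\[
\nu(\psi^j(q))=\sum_{i=1}^dt_{ji}(q)\,\nu(q^i)\qquad(q\in U)
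\]
for unique $C^1$ functions $t_{ji}$.
The left-hand side is non-zero because $d\mu(\psi(q))$ is injective.
Differentiating, we find that
\[
\Pi+\sum_{i:\,t_{ji}(q)\neq0}\im d\nu(q^i)\ \subset\ \Pi+\im d\nu(\psi^j(q)).
\]
If the sum on the left has $m$ terms, the left-hand space has dimension $d+m(n-2)$.
The two spaces on the right share the vector $\nu(\psi^j(q))$, so their sum has dimension at most $d+(n-2)$.
Hence $m=1$.
Thus each row of $(t_{ji})$ has exactly one non-zero entry.
Each column sums to $1$, since $\mu(\psi(q))=\mu(q)$, so $(t_{ji})$ is a permutation matrix.

Now take $q\in U$ generic.
After permuting coordinates we have $\psi^i(q)_e=s^i_eq^i_e$ with $s^i_e=\pm1$.
The numbers $q^i_e$ along a cycle satisfy only one rational linear relation, up to scale.
Hence $s^i$ is constant on each cycle, and so it is constant on the 2-connected graph $G$.
This makes $\psi(q)$ congruent to $q$, a contradiction.
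\end{proof}

\section{Generic global rigidity for even exponents}\label{sec:even}

Now let $p\geq4$ be even, so that $\nu$ and $\mu$ are polynomial maps over $\Q$.
We give $W$ rational coordinates by fixing one vertex at the origin.
By the Tarski--Seidenberg theorem, the set of globally rigid placements is semi-algebraic over $\Q$.
No generic placement lies on its boundary.
Hence
\begin{equation}\label{eq:local}
\text{global rigidity is constant on a neighbourhood of each generic placement.}
\end{equation}

Let $\mathcal O\subset\cP^\circ$ be the set on which $d\mu$ has its largest rank, and define
\[
k:=\min\{\dim K_\omega(q^i):q\in\mathcal O,\ (q,\omega)\in\cS,\ 1\leq i\leq d\}\geq1 .
\]
It is important that all $d$ kernels can attain this minimum together; compare \cite[Section 2.6]{ST}.

\begin{lemma}\label{l:generic}
Every generic placement $q$ has a stress $\omega$ such that $(q,\omega)$ is regular and $\dim K_\omega(q^i)=k$ for all $i$.
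\end{lemma}

\begin{proof}
The set $\mathcal O$ is Zariski open and defined over $\Q$.
On it, the orthogonal projection $P(y)$ onto the stress space of $y$ is a rational function of $y$ with rational coefficients and no poles.
For each $i$, the form $L_{P(y)c}(y^i)$ therefore attains its largest rank on a non-empty Zariski open set of pairs $(y,c)\in\mathcal O\times\R^E$, defined over $\Q$.
Permuting coordinates preserves $\mathcal O$ and the stresses, so this rank does not depend on $i$.
As $q$ is generic, some pair $(q,c)$ lies in all $d$ open sets.
Take $\omega=P(q)c$.
\end{proof}

We can now prove Conjecture \ref{conj:ST}.

\begin{theorem}\label{t:main}
Let $p\geq4$ be even, let $d\geq1$, and let $q$ be a generic placement in $\ell_p^d$ of a graph $G$ with $n\geq3$ vertices.
The following are equivalent:
\begin{enumerate}[(i)]
\item $(G,q)$ is globally rigid.
\item $q$ has a stress $\omega$ with $\rank L_\omega(q^i)=n-2$ for some $i$.
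\item Every generic placement of $G$ in $\ell_p^d$ is globally rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:generic}, condition (ii) says that $k=1$.
Clearly (iii) implies (i).

\smallskip
(ii) $\Rightarrow$ (iii).
Let $y$ be generic and take its stress $\omega$ from Lemma \ref{l:generic}.
It has full rank, and it is non-zero because $n\geq3$.
The polynomials $x_e^p$ are linearly independent, since $x_v^{p-1}x_w$ occurs only in the one with $e=vw$.
So $\nu(W)$ spans $\R^E$, and by genericity the vectors $\nu(y^i)$ span a space of dimension $\min\{d,|E|\}$.
They are all orthogonal to $\omega$, so this dimension is $d$.
By Lemma \ref{l:contact} they lie in a space of dimension $d-\dim\ker d\mu(y)$.
Hence $y$ is infinitesimally rigid.
It is globally rigid by Proposition \ref{p:suff} and \eqref{eq:local}.

\smallskip
(i) $\Rightarrow$ (ii).
Suppose that $q$ is globally rigid and that $k\geq2$.
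The fibre of $\mu$ through $q$ is finite, and $d\mu$ has constant rank near $q$.
Hence $d\mu(q)$ is injective, and in particular $G$ is connected.

Take $\omega$ from Lemma \ref{l:generic}, and take $\Pi$ and $M$ from Lemma \ref{l:contact}.
By \eqref{eq:local}, we may choose the ball so small that every placement in $M$ is both globally and infinitesimally rigid.
We have
\[
\dim M=\dim\Pi=dk\qquad\text{and}\qquad\mu(M)\subset\Pi .
\]
Since $\mu|_M$ is an immersion, $\mu(M)$ is a non-empty open subset of $\Pi$.

The manifold $M$ is semi-algebraic, and its $i$th coordinate projection has constant rank $k$.
The image $M_i\subset W$ of this projection is therefore semi-algebraic of dimension $k$.
Let $\Gamma\subset W$ be the real Zariski closure of
\[
\bigcup_{i=1}^d\,(M_i\cup-M_i).
\]
Taking the Zariski closure preserves dimension \cite[Section 2.8]{BCR}, so $\dim\Gamma=k$.
The set $\nu^{-1}(\Pi)$ is algebraic and symmetric about the origin, and it contains each $M_i$.
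Hence $\nu(\Gamma)\subset\Pi$.

Put $A:=\Gamma^d$, and let $\cG$ be the group of signed permutations.
Then $A$ is a $\cG$-invariant algebraic set of dimension $dk$ which contains $M$.
As $\Pi$ is a linear space, $\mu(A)\subset\Pi$.
If $y\in A$ has a non-trivial stabiliser, then $y^i=0$ for some $i$, or $y^i=\pm y^j$ for some $i\neq j$.
These points form a set of dimension at most
\[
(d-1)k\leq dk-2 .
\]
Finally, let $h(z)=\sum_ez_e$.
Since $G$ is connected, $h\circ\mu$ is the $p$th power of a norm on $\cP$.
So $h$ is non-zero on $\Pi$, and the sublevel sets of $h\circ\mu$ in $A$ are compact.

Lemma \ref{l:parity} now applies with $s=dk$.
However, every placement in $M$ is globally rigid, so the fibre of $\mu|_A$ over each point of the open set $\mu(M)$ is a single $\cG$-orbit.
This contradiction shows that $k=1$.
\end{proof}

\begin{example}
If $G$ is rigid and $|E|=d(n-1)$, then the only stress of a generic placement is $0$.
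In this case $k=n-1$, $\Gamma=W$ and $\Pi=\R^E$, and the proof counts the fibres of the whole map $\mu$.
When $G$ has more edges, the image of $\mu$ has positive codimension.
The set $\Gamma^d$ is the part of $\cP$ on which the same count can still be made.
\end{example}

As in Euclidean space \cite{CW}, a single framework can now serve as a witness.

\begin{corollary}
Let $p\geq4$ be even.
If some placement $q$ of $G$ in $\ell_p^d$ is both infinitesimally and globally rigid, then every generic placement of $G$ is globally rigid.
\end{corollary}

\begin{proof}
The map $\mu$ is proper, and it is injective on an open neighbourhood $B$ of $q$.
For $y$ close enough to $q$, every placement equivalent to $y$ therefore lies in $\cG B$, and so is congruent to $y$.
Take $y$ generic and apply Theorem \ref{t:main}.
\end{proof}

\section{Results for analytic normed spaces}\label{sec:an}

In this section $X$ is an analytic normed space of dimension $d\geq2$ with finitely many linear isometries.
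The last condition is automatic when $d=2$.
We use the following known facts, all of which are stated in \cite{DHN}.
\begin{enumerate}[({A}1)]
\item The space $X$ is smooth and strictly convex \cite{DN}. Hence the derivative $J:X\to X^*$ of $\frac12\|\cdot\|^2$ is a homeomorphism.
\item The infinitesimally rigid placements of a rigid graph form an open conull set \cite{DN}.
\item If $d=2$, a graph is rigid if and only if it has two edge-disjoint spanning trees \cite{D20}.
\item If $d=2$, the globally rigid placements of $G$ have non-empty interior if and only if $G$ is 2-connected and $G-e$ has two edge-disjoint spanning trees for every edge $e$ \cite[Theorem 1.1]{DHN}.
\end{enumerate}

\subsection{Distances to $d+1$ points}

For $a=(a_0,\ldots,a_d)\in X^{d+1}$, define the proper map
\[
\Phi_a:X\to\R^{d+1},\qquad \Phi_a(z)=(\|z+a_0\|,\ldots,\|z+a_d\|).
\]
Let $\Sigma_a$ be the closed set of $z$ for which some $z+a_i$ is zero, or the functionals $J(z+a_i)$ fail to span $X^*$.
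Away from $\Sigma_a$, the map $\Phi_a$ is an analytic immersion.
We call $a$ \defn{good} if it is affinely independent, the functionals $J(a_i-a_0)$ with $1\leq i\leq d$ are independent, and $\dim\Sigma_a\leq d-2$.

Almost every $a$ is good.
To see this, note that $J$ is a definable homeomorphism and so preserves dimension.
This deals with the second condition.
The tuples in $(X^*)^{d+1}$ which contain $0$ or fail to span have codimension $2$.
Hence so does $\{(a,z):z\in\Sigma_a\}$, which gives the third condition for almost every $a$.

\begin{lemma}\label{l:surface}
Let $a$ and $b$ be good.
Suppose that $\Phi_a=\Phi_b\circ\tau$ near $0$, where $\tau$ is continuous and $\tau(0)=0$.
Then there is a linear isometry $g$ with $b_i=ga_i$ for all $i$.
\end{lemma}

\begin{proof}
We first show that $\Phi_a$ and $\Phi_b$ have the same image.
The set $\Xi:=\Phi_a(\Sigma_a)\cup\Phi_b(\Sigma_b)$ is closed and definable, of dimension at most $d-2$.
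The same holds for $\Phi_a^{-1}(\Xi)$, as $\Phi_a$ is locally injective off $\Sigma_a$.
So $X_a:=X\setminus\Phi_a^{-1}(\Xi)$ is open, dense and connected.
Define $X_b$ in the same way.
Let $T\subset X_a\times X_b$ consist of the pairs $(z,z')$ such that $\Phi_a$ at $z$ and $\Phi_b$ at $z'$ parametrise the same germ of a hypersurface.

Near each of its points, $T$ is the graph of a local diffeomorphism.
It is also closed in $X_a\times X_b$.
Indeed, let $(z,z')$ be a limit of points of $T$, and let $\theta=0$ be a local analytic equation for the germ parametrised by $\Phi_b$ at $z'$.
Then $\theta\circ\Phi_a$ is analytic on a ball about $z$ and vanishes on an open subset of it, so it vanishes on the whole ball.
As $\Phi_b$ is proper, the projection $T\to X_a$ is a proper local homeomorphism, and hence a finite covering.
The same holds for $T\to X_b$.
The set $T$ is non-empty, since it contains $(z,\tau(z))$ for all $z\in X_a$ near $0$.
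Thus $\Phi_a(X_a)=\Phi_b(X_b)$, and taking closures gives $\Phi_a(X)=\Phi_b(X)$.

Next we let $z$ tend to infinity.
As $R\to\infty$, the difference $\|Rx+a_i\|-\|Rx+a_0\|$ tends to $J(x)(a_i-a_0)$, uniformly over unit vectors $x$.
The limit points of $(\ell_i-\ell_0)_{i=1}^d$, as $\ell\to\infty$ in $\Phi_a(X)$, therefore form the set
\[
\{(\xi(a_i-a_0))_{i=1}^d:\xi\in X^*,\ \|\xi\|=1\}.
\]
This set is unchanged when $a$ is replaced by $b$.
Let $g$ be the linear map with $g(a_i-a_0)=b_i-b_0$ for all $i$.
Its adjoint preserves the unit sphere of $X^*$, so $g$ is an isometry.
Thus $b_i=g(a_i+c)$ for all $i$, where $c=g^{-1}b_0-a_0$.

It remains to show that $c=0$.
We have $\Phi_a=\Phi_a\circ\tau'$ near $0$, where $\tau'=g^{-1}\tau+c$.
Consider the covering $T\to X_a$ constructed above, now with $b$ replaced by $a$.
If $z$ is close to $-a_0$ and $\Phi_a(z')=\Phi_a(z)$, then $z'$ is also close to $-a_0$.
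The last $d$ coordinates of $\Phi_a$ form a local diffeomorphism at $-a_0$, so $z'=z$.
The covering therefore has one sheet, and $T$ is the diagonal.
Hence $\tau'(z)=z$ for $z\in X_a$ near $0$, and $c=\tau'(0)=0$ by continuity.
\end{proof}

\subsection{Tied edges}

Suppose that $G$ is rigid, and that the placements which are not globally rigid have positive measure.
Fix a map $\psi$ on $U$ as in Lemma \ref{l:partner}; it exists by (A2).

\begin{definition}
An edge $e$ is \defn{tied} if there is a linear isometry $g_e$ with $\psi(q)_e=g_eq_e$ for all $q\in U$.
A \defn{body} is the vertex set of a component of the spanning subgraph formed by the tied edges.
A set $S\subset V$ is \defn{firm} if $d\psi(q)u$ is constant on $S$ whenever $q\in U$ and $u\in\cP$ is constant on $S$.
\end{definition}

Single vertices and bodies are firm.
By continuity, it is enough to check firmness at almost every $q$.
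The vertex set of a rigid subgraph $H$ is firm as well.
Indeed, if $u$ is constant on it, then $df_H(\psi(q))\,d\psi(q)u=df_H(q)u=0$, and $(H,\psi(q))$ is infinitesimally rigid for almost every $q$.

\begin{lemma}\label{l:tie}
Let $A$ and $B$ be disjoint firm sets, and let $e_0,\ldots,e_d$ be distinct edges between them which form a forest.
Then these edges are tied.
\end{lemma}

\begin{proof}
Orient the edges from $A$ to $B$, and put $a_i=q_{e_i}$ and $b_i=\psi(q)_{e_i}$.
The linear map $q\mapsto a$ is surjective because the edges form a forest.
As $\psi$ is a diffeomorphism, $a$ and $b$ are both good for almost every $q\in U$.
Fix such a $q$, and let $q(z)$ be obtained from it by translating the vertices of $A$ by a small vector $z$.
By firmness, $\psi(q(z))-\psi(q)$ is constant on $A$ and constant on $B$.
Hence $\psi(q(z))_{e_i}=b_i+\tau(z)$, where $\tau$ is continuous, does not depend on $i$, and vanishes at $0$.
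Comparing edge lengths gives $\Phi_a=\Phi_b\circ\tau$.
By Lemma \ref{l:surface}, $b=ga$ for some linear isometry $g$.
There are finitely many of these, so one $g$ works for a set of $q$ of positive measure.
By analyticity it works on all of $U$.
\end{proof}

\begin{lemma}\label{l:two}
If $G$ is 2-connected, then there are at least two bodies.
\end{lemma}

\begin{proof}
Otherwise there is a spanning tree of tied edges.
Its edge vectors are free coordinates on $\cP$.
Let $e_1,\ldots,e_m$ be the tree path between the ends of an edge outside the tree.
Comparing the lengths of that edge in $q$ and $\psi(q)$, we get
\[
\Big\|\sum_jg_{e_j}x_j\Big\|=\Big\|\sum_jx_j\Big\|
\]
on a non-empty open subset of $X^m$.
Both sides are analytic off two subspaces of codimension $d\geq2$, so the identity holds everywhere.
Setting $x_j=x$, $x_{j'}=-x$ and all other variables to zero gives $g_{e_j}=g_{e_{j'}}$.
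Thus $g_e$ is constant on the tree edges of each fundamental cycle.
The cycle matroid of a 2-connected graph is connected, so $g_e$ is constant on the whole tree.
Then $\psi(q)$ is congruent to $q$, a contradiction.
\end{proof}

\subsection{Global rigidity at almost all placements}

\begin{theorem}\label{t:plane}
Let $X$ be an analytic normed plane.
If $G$ is 2-connected and $G-e$ has two edge-disjoint spanning trees for every edge $e$, then almost every placement of $G$ in $X$ is globally rigid.
Otherwise, almost no placement of $G$ is globally rigid.
\end{theorem}

\begin{proof}
The second statement follows from (A4), because a definable set with empty interior is null.
Suppose the first statement fails.
The graph is rigid by (A3), so we may fix $\psi$ as above.

Form a multigraph $\bar G$ by contracting each body and deleting loops.
It has $\bar n\geq2$ vertices by Lemma \ref{l:two}.
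For an edge $e$ of $\bar G$, each spanning tree of $G-e$ uses at least $\bar n-1$ edges of $\bar G-e$.
So $\bar G$ has at least $2\bar n-1$ edges.
Let $C$ be a minimal non-empty subgraph of $\bar G$ with $|E(C)|\geq2|V(C)|-1$.
Then $C$ has at least two vertices, equality holds, and every degree is at least $3$.
The average degree is less than $4$, so some vertex $A$ of $C$ has degree exactly $3$.
Every non-empty subgraph $C'$ of $C-A$ has at most $2|V(C')|-2$ edges, with equality for $C-A$ itself.
By Nash-Williams' theorem \cite{NW}, $C-A$ is the union of two edge-disjoint spanning trees.

Let $B\subset V$ be the union of the bodies in $C-A$.
We claim that $B$ is firm.
Form $H$ from $G[B]$ by adding three new vertices to each body and making each enlarged body a complete graph.
These complete graphs have at least four vertices, so each has two edge-disjoint spanning trees, and hence so does $H$.
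By (A2), (A3) and Fubini's theorem, for almost every $q$ the placement $\psi(q)|_B$ extends to an infinitesimally rigid placement of $H$.

Let $u$ be constant on $B$, and put $u'=d\psi(q)u$.
Then $u'$ is constant on each body in $B$, and it lies in the kernel of $df_{G[B]}(\psi(q))$.
Extend $u'|_B$ to be constant on each enlarged body.
The extension lies in the kernel of $df_H$, so it is constant.
This proves the claim.

The three edges of $C$ at $A$ join the disjoint firm sets $A$ and $B$.
They form a forest, since $G$ is simple and a triangle is not bipartite.
By Lemma \ref{l:tie} they are tied, which is impossible because they leave the body $A$.
\end{proof}

The same lemmas give an analogue, in every dimension, of a Euclidean theorem of Tanigawa \cite{Tan}.

\begin{theorem}\label{t:vertex}
Let $X$ be an analytic normed space with finitely many linear isometries.
If $G-v$ is rigid in $X$ for every vertex $v$, then almost every placement of $G$ in $X$ is globally rigid.
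\end{theorem}

\begin{proof}
A rigid graph with at least two vertices is connected and has minimum degree at least $d$.
Hence $G$ is 2-connected and has minimum degree at least $d+1$.
It is rigid by (A2), since two of the graphs $G-v$ cover $V$ and share a vertex.
If the conclusion fails, fix $\psi$ as above.
For each $v$, the sets $\{v\}$ and $V\setminus\{v\}$ are firm, so every edge at $v$ is tied by Lemma \ref{l:tie}.
This contradicts Lemma \ref{l:two}.
\end{proof}

\section{Closing remarks}\label{sec:end}

As Sugiyama and Tanigawa observed \cite{ST}, the rank condition can be checked by linear algebra at a random placement.
Theorem \ref{t:main} shows that this test decides generic global rigidity in $\ell_p^d$ for all $d$ and all even $p\geq 4$.
The theorem does not give a combinatorial description when $d\geq3$.
That question is closely tied to the conjecture of Kitson and Power \cite{KP} that the rigid graphs are those with $d$ edge-disjoint spanning trees.

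We have proved necessity of the rank condition only for even $p$.
For other exponents, the critical manifolds $M_i$ could end on a hyperplane $x_e=0$.
The curve in Lemma \ref{l:parity} could then have further endpoints, and the count would fail.

Among the non-Euclidean $\ell_p$ spaces, those with even $p$ are exactly the analytic ones.
Theorems \ref{t:main} and \ref{t:plane} are therefore two cases of the following statement, which we leave open.

\begin{conjecture}
Let $X$ be an analytic normed space with finitely many linear isometries.
For every graph, either almost all or almost no placements in $X$ are globally rigid.
\end{conjecture}

\end{document}
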